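\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}

\title{Connected sets with large boundary govern\\
the extinction time of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite graph $G$ with $n$ vertices, let $\Gamma_G(a)$ be the largest value of $a|\partial S|-|S|$ over connected vertex sets $S$. We show that the extinction time $\tau$ of the contact process with infection rate $\lambda\le1$ satisfies $\log\EE\tau\ge\Gamma_G(c\lambda^2/\log(\e/\lambda))$ on every graph. If $G$ has arboricity at most $D$ and $\lambda\le1/(15D)$, then also $\log\EE\tau\le\Gamma_G(15D\lambda)+\log n+1$. This characterises the graph sequences of bounded arboricity on which the infection lasts exponentially long at every rate. For arbitrary graph sequences, it shows that a giant percolation cluster at every retention probability forces exponentially long survival at every infection rate. The lower bound tests the infection against a random set attached to targets that themselves perform a contact process.
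\end{abstract}

\noindent\textbf{AMS-MSC 2020}: 60K35 (primary); 82C22, 05C80 (secondary)

\section{Introduction}\label{sec:intro}

In the contact process, an infected vertex recovers at rate $1$ and passes the infection along each incident edge at rate $\lambda>0$; see~\cite{Lig99}. On a finite graph $G$ with $n$ vertices the infection always disappears. The quantity of interest is then the \emph{extinction time} $\tau$ of the process started with all vertices infected, and in particular whether $\tau$ is exponentially large in $n$.

For large infection rates, connectivity alone gives long survival. If $\lambda$ exceeds the critical value of $\mathbb Z$, then $\EE\tau\ge\e^{cn}$ on connected graphs of bounded degree~\cite{MMVY16}, and $\EE\tau\ge\exp(cn/\log^{1+\varepsilon}n)$ on all connected graphs~\cite{SV17}.

For small rates, the answer depends on the graph. Ganesh, Massouli\'e and Towsley~\cite{GMT05} proved long survival under an edge-expansion hypothesis, but this hypothesis fails for small $\lambda$ on graphs with many vertices of bounded degree. Such graphs have been studied one model at a time. Exponentially long survival at every $\lambda>0$ is known for configuration models with heavy-tailed degrees~\cite{MMVY16,BNNS21}, for hyperbolic random graphs~\cite{LMSV21} and for certain scale-free geometric graphs~\cite{GG24}. For preferential attachment graphs~\cite{Can17} and small-world scale-free percolation~\cite{BHSV25}, it was proved up to logarithmic corrections in the exponent. For general sparse sequences with a local limit, Jahnel, L\"uchtrath and M\"onch~\cite{JLM25} bounded the threshold $\lambda_+$ for exponentially long survival from below.

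This leaves the problem of deciding, from the graphs alone, whether a given sequence has exponentially long survival at all rates. We solve it for graphs of bounded arboricity, and our sufficient condition holds for all graphs.

For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ that have a neighbour in $S$. For $a>0$ define
\[
\Gamma_G(a):=\max\bigl\{a|\partial S|-|S|\colon S\text{ is connected or empty}\bigr\}\ \ge0 .
\]
The graph has \emph{arboricity at most} $D\ge1$ if any $k\ge1$ vertices span at most $D(k-1)$ edges. Trees, planar graphs and preferential attachment graphs with fixed out-degree have bounded arboricity, although their degrees may be unbounded. For $\lambda\in(0,1]$ put
\[
K_\lambda:=300+4\log(1/\lambda),\qquad a_\lambda:=\frac{\lambda^2}{512\,K_\lambda}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a finite simple graph with $n$ vertices.
\begin{enumerate}[label=(\alph*)]
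\item If $0<\lambda\le1$, then $\tau$ stochastically dominates an exponential random variable with mean $\exp(K_\lambda\Gamma_G(a_\lambda))$. In particular,
\[
\log\EE\tau\ge\Gamma_G(a_\lambda).
\]
\item If $G$ has arboricity at most $D$ and $0<\lambda\le1/(15D)$, then
\[
\log\EE\tau\le\Gamma_G(15D\lambda)+\log n+1 .
\]
\end{enumerate}
\end{theorem}

Let $G_n$ be a graph with $n$ vertices. We call $(G_n)$ \emph{always slow} if for every $\lambda>0$ there is $c>0$ such that $\PP(\tau>\e^{cn})\to1$ on $G_n$.

\begin{corollary}\label{cor:char}
Assume that the arboricity of $G_n$ is bounded.
\begin{enumerate}[label=(\alph*)]
\item The sequence is always slow if and only if $\liminf_n\Gamma_{G_n}(a)/n>0$ for every $a>0$. This condition is sufficient without any bound on the arboricity.
\item There is $\lambda>0$ for which $\EE\tau$ grows at most polynomially in $n$ if and only if $\Gamma_{G_n}(a)=O(\log n)$ for some $a>0$.
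\end{enumerate}
\end{corollary}

\begin{proof}
The law of $\tau$ increases with $\lambda$ and $\Gamma_G(a)$ increases with $a$, so only small values of $\lambda$ and $a$ matter. Theorem~\ref{thm:main}(a) gives $\PP(\tau\le t)\le t\exp(-\Gamma_{G_n}(a_\lambda))$, which proves sufficiency in~(a) and necessity in~(b). The other two implications follow from Theorem~\ref{thm:main}(b).
\end{proof}

Call $(G_n)$ \emph{robust} if for every $p>0$ there is $\varepsilon>0$ such that, for all large $n$, bond percolation on $G_n$ with parameter $p$ has a cluster of at least $\varepsilon n$ vertices with probability at least $\varepsilon$. The next statement makes no assumption on degrees, expansion or local limits.

\begin{corollary}\label{cor:robust}
Every robust sequence is always slow.
\end{corollary}

Our starting point is the recent note~\cite{JLM26}, which shows that $p_c=0$ implies $\lambda_c=0$ on infinite graphs. It attaches percolation clusters $\mathcal C_B$ to a fixed target set $B$ and considers the function $1-\EE[4^{-|A\cap\mathcal C_B|}]$ of the infected set $A$. A weighted boundary estimate shows that infections across the boundary of $A$ outweigh recoveries inside $A$. Test functions given by hitting probabilities of a random set go back to Holley and Liggett~\cite{HL78}. The estimate of~\cite{JLM26} stops when the infection reaches $B$, so it measures how far the infection travels, and not how long it lasts.

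The proof of Theorem~\ref{thm:main}(a) has three steps. First, we place possible targets along a walk in $G$ and weight each vertex by its percolation probability to the nearest target along the walk. The resulting boundary estimate remains valid when the infection covers the targets, provided that they perform a contact process of their own on a path. Second, we apply this estimate repeatedly to paths with inhomogeneous rates, each time passing to a slower time scale. Third, we take the walk to be a tour of a connected set $S$, with stars formed from $\partial S$ as targets.

\paragraph{Outline.} Section~\ref{sec:results} fixes the notation, states the auxiliary results, derives Corollary~\ref{cor:robust} and treats growing networks. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:perc} contains the percolation estimate behind Corollary~\ref{cor:robust}.

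\section{Setting and further results}\label{sec:results}

\subsection{Inhomogeneous contact processes}

A \emph{network} is a finite non-empty set $V$ with recovery rates $\delta_x>0$ and symmetric infection rates $\kappa_{xy}\ge0$. Its edges are the pairs with $\kappa_{xy}>0$. The contact process $(\xi_t)$ on the network has generator
\[
\cL f(A)=\sum_{x\in A}\delta_x\bigl(f(A\setminus\{x\})-f(A)\bigr)+\sum_{x\in A,\ y\notin A}\kappa_{xy}\bigl(f(A\cup\{y\})-f(A)\bigr).
\]
A graph $G$ corresponds to $\delta_x=1$ and $\kappa_{xy}=\lambda\1\{x\sim y\}$. We use the graphical representation by recovery marks and infection arrows~\cite{Lig99}. It shows that the process is additive, and monotone in the initial set and in the infection rates.

Let $\xi_0=V$ and let $\tau$ be the hitting time of $\emptyset$. By monotonicity and the Markov property, $\PP(\tau>s+t)\le\PP(\tau>s)\PP(\tau>t)$. Hence the \emph{decay rate}
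\[
\gamma:=-\lim_{t\to\infty}t^{-1}\log\PP(\tau>t)
\]
exists, and
\begin{equation}\label{eq:decay}
\PP(\tau>t)\ge\e^{-\gamma t}\qquad\text{for all }t\ge0.
\end{equation}
We have $\gamma\le\min_x\delta_x$. Lowering infection rates cannot decrease $\gamma$, and multiplying all rates by a constant multiplies $\gamma$ by that constant.

\subsection{Chains}

A \emph{chain} is a network on $\{1,\dots,m\}$ whose edges are the pairs $\{j,j+1\}$. We write $\kappa_j$ for the rate of $\{j,j+1\}$.

\begin{proposition}\label{prop:chain}
If all rates of a chain with $m$ sites are at most $1$, then
\[
\log\frac1\gamma\ \ge\ \frac12\sum_{j=1}^m\log\frac1{\delta_j}-2\sum_{j=1}^{m-1}\log\frac1{\kappa_j}-264\,m .
\]
\end{proposition}

The bound does not depend on the order of the rates: slowly recovering sites may compensate for weak edges far away. Our proof makes rigorous a crude form of the strong-disorder renormalisation of Hooyberghs, Igl\'oi and Vanderzande~\cite{HIV03}. Earlier rigorous work in this direction includes Liggett's extension of the Holley--Liggett method to inhomogeneous rates~\cite{Lig92}, and the cumulative merging of M\'enard and Singh~\cite{MS16}, which gives criteria for extinction.

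\subsection{Percolation}

Let $C_o$ be the cluster of a vertex $o$ in bond percolation with parameter $p$.

\begin{proposition}\label{prop:perc}
Let $a\in(0,1]$, $M:=\lceil8/a\rceil$, $p\le1/(8M^2)$ and $k\ge1$. If a vertex $o$ of a finite graph $G$ satisfies $\PP_p(|C_o|\ge k)>2M\e^{-k/M}$, then $\Gamma_G(a)\ge ak/2-2$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Fix $a\in(0,1]$, let $p=1/(8M^2)$, and take $\varepsilon$ from the definition of robustness. For large $n$, averaging over vertices gives a vertex $o$ with $\PP_p(|C_o|\ge\varepsilon n)\ge\varepsilon^2$. Thus $\Gamma_{G_n}(a)\ge a\varepsilon n/2-2$ for large $n$, and Corollary~\ref{cor:char}(a) applies.
\end{proof}

\subsection{Growing networks}

Let $(G_n)$ be a growing random graph on the vertex sets $[n]=\{1,\dots,n\}$, in which each new vertex is joined to at least one older vertex. Assume that, for some $\beta>0$ and all $1\le s\le t$,
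\begin{equation}\label{eq:growth}
\PP\bigl(t+1\text{ is joined to a vertex of }[s]\bigm|G_t\bigr)\ge\beta s/t .
\end{equation}
Uniform attachment satisfies this with $\beta=1$. So does preferential attachment, with $\beta=(m+b)/(2m+b)$, when each vertex sends $m$ edges to older vertices chosen proportionally to their degree plus $b>-m$. Here the process starts from two vertices joined by $m$ edges, and multiple edges are merged at the end. The following result removes the logarithmic correction of~\cite{Can17}.

\begin{corollary}\label{cor:growth}
Under~\eqref{eq:growth}, for every $\lambda>0$ there is $c>0$ such that $\tau>\e^{cn}$ on $G_n$ with probability tending to $1$.
\end{corollary}

\begin{proof}
We may assume $\lambda\le1$. Let $\varepsilon:=\exp(-4/(a_\lambda\beta))$ and $s:=\lceil\varepsilon n\rceil$. The set $S=[s]$ is connected. By~\eqref{eq:growth}, $|\partial S|$ dominates a sum of independent Bernoulli variables with means $\beta s/t$, $s\le t<n$. The mean of this sum is $(4+o(1))s/a_\lambda$. Hence $|\partial S|\ge2s/a_\lambda$, and so $\Gamma_{G_n}(a_\lambda)\ge\varepsilon n$, with probability tending to $1$. Now apply Theorem~\ref{thm:main}(a).
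\end{proof}

\subsection{Subtrees and dense graphs}

Write $e(T)$ for the number of edges of a tree $T$, and let
\[
Z_o(\lambda):=\sum_{T}\lambda^{e(T)},
\]
where the sum runs over all subtrees of $G$ that contain $o$, including $\{o\}$. The upper bound in Theorem~\ref{thm:main} comes from the following estimate, which holds on all finite graphs.

\begin{proposition}\label{prop:trees}
The extinction time $\tau^o$ of the contact process started from $\{o\}$ satisfies $\EE\tau^o\le Z_o(\lambda)$.
\end{proposition}

Its proof extends to general graphs the delayed-recovery process that Bhamidi, Nam, Nguyen and Sly~\cite{BNNS21} used on trees.

\begin{remark}
Theorem~\ref{thm:main} has two limitations. First, its two bounds evaluate $\Gamma_G$ at different arguments, roughly $\lambda^2$ and $\lambda$. The square in part~(a) is the one familiar from stars, where $k$ leaves sustain the infection for a time $\exp(c\lambda^2k)$~\cite{Pem92,BBCS05}. Second, part~(b) needs a sparsity assumption. On the complete graph, the number of infected vertices is a birth-and-death chain and $\log\EE\tau$ is of order $n\log n$, whereas $\Gamma_G(a)\le an$. We do not obtain a characterisation for sequences of unbounded arboricity.
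\end{remark}

\begin{question}
Are there constants $c,C>0$ such that $\EE\tau\ge c\,Z_o(c\lambda^C)^c$ for all finite graphs, all vertices $o$ and all $\lambda\le1$? Together with Proposition~\ref{prop:trees}, this would give a version of Corollary~\ref{cor:char} for all graph sequences.
\end{question}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:lower}

\subsection{A weighted boundary estimate}\label{sec:boundary}

In this subsection and the next, we fix a network all of whose rates are at most $1$. The targets are small sets of vertices that can store the infection, in the following sense.

\begin{definition}
A \emph{reservoir of rate} $\delta'>0$ consists of a set $U\subset V$, a \emph{centre} $z\in U$ and weights $\sigma\colon U\to[0,1)$ with two properties. First, $\sigma_x\le\kappa_{xz}$ for all $x\in U\setminus\{z\}$. Second, for every $A\subset U$,
\begin{equation}\label{eq:res}
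\sum_{x\in A}\frac{\delta_x\sigma_x}{1-\sigma_x}+\frac{\1\{z\in A\}}{10}
\le\frac12\sum_{x\in A,\ y\in U\setminus A}\kappa_{xy}\sigma_y
+\delta'\Bigl(\frac12\prod_{x\in A}\frac1{1-\sigma_x}-1\Bigr)_+ .
\end{equation}
\end{definition}

Let $v_0,\dots,v_N$ be a walk along the edges of the network that uses each edge at most once in each direction. Let $U_1,\dots,U_m$ be disjoint reservoirs of rates $\delta_1',\dots,\delta'_m$, each containing at most two distinct vertices of the walk. Assume that their centres are $z_j=v_{t_j}$, with $t_1<\dots<t_m$. For $s\le t$ let
\[
w(s,t)=w(t,s):=\prod_{s<u\le t}\frac{\kappa_{v_{u-1}v_u}}9 .
\]
This is the probability that $s$ and $t$ are connected when step $u$ of the walk is retained independently with probability $\kappa_{v_{u-1}v_u}/9$.

The \emph{target chain} is the chain on $[m]$ with recovery rates $\delta'_j$ and infection rates
\begin{equation}\label{eq:kappa}
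\kappa'_j:=w(t_j,t_{j+1})/200 .
\end{equation}
We denote its generator by $\cL'$ and its decay rate by $\gamma'$.

For $B\subset[m]$ and $x\in V$, let $\rho^B_x$ be the largest of the following numbers: $0$; the weight $\sigma_x$, if $x\in U_j$ for some $j\in B$; and $w(t_j,t)/50$, for all $j\in B$ and all $t$ with $v_t=x$. Define
\[
H(A,B):=\prod_{x\in A}(1-\rho^B_x)>0 .
\]
Thus $1-H(A,B)$ is the probability that $A$ meets a random set containing each $x$ independently with probability $\rho^B_x$. The function used in~\cite{JLM26} is an average of such expressions, with weights $\frac34\1\{x\in\mathcal C_B\}$.

\begin{lemma}\label{lem:boundary}
For all $A\subset V$ and $B\subset[m]$,
\[
\cL H(\cdot,B)(A)\le\cL'H(A,\cdot)(B).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho^B$. After division by $H(A,B)$, the claim reads
\begin{equation}\label{eq:four}
\mathsf R+\mathsf B\le\mathsf I+\mathsf D .
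\end{equation}
Here recoveries and infections in the network contribute
\[
\mathsf R:=\sum_{x\in A}\frac{\delta_x\rho_x}{1-\rho_x},\qquad
\mathsf I:=\sum_{x\in A,\ y\notin A}\kappa_{xy}\rho_y,
\]
while deaths and births of targets contribute
\[
\mathsf D:=\sum_{j\in B}\delta'_j\Bigl(\frac{H(A,B\setminus\{j\})}{H(A,B)}-1\Bigr),\qquad
\mathsf B:=\sum_{\substack{j\in B,\ i\in[m]\setminus B\\|i-j|=1}}\kappa'_{i\wedge j}\Bigl(1-\frac{H(A,B\cup\{i\})}{H(A,B)}\Bigr).
\]
For $i\in[m]$, let $\mathsf I_i$ be the part of $\mathsf I$ with $x,y\in U_i$. The reservoirs are disjoint, so $\sum_i\mathsf I_i\le\mathsf I$.

For $j\in B$, let $J_j^+$ be the set of times $t\in[t_j,N]$ for which no $i\in B$ has $t_j<t_i\le t$. Define $J_j^-\subset[0,t_j]$ symmetrically, and put
\[
M_j^\pm:=\sum_{t\in J_j^\pm}w(t_j,t)\1\{v_t\in A\},\qquad
\mathsf M:=\sum_{j\in B}(M_j^++M_j^-).
\]

\emph{Recoveries.} If $\rho_x>0$, then $\rho_x$ is either a reservoir weight or equal to $w(t_j,t)/50$ with $j\in B$ and $v_t=x$. In the second case we may take $t\in J_j^+\cup J_j^-$, because $w$ decreases with distance. Since $\delta_x\le1$,
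\begin{equation}\label{eq:R}
\mathsf R\le\sum_{j\in B}\sum_{x\in A\cap U_j}\frac{\delta_x\sigma_x}{1-\sigma_x}+\frac{\mathsf M}{49}.
\end{equation}

\emph{Births.} Consider the term of $\mathsf B$ with $j\in B$ and $i=j+1\notin B$, and note that $t_i\in J_j^+$. If $z_i\in A$, this term is at most $\kappa'_j\le M_j^+/200$.

Suppose that $z_i\notin A$. The quantity $1-H(A,B\cup\{i\})/H(A,B)$ is at most the sum of $\rho_x^{B\cup\{i\}}$ over those $x\in A$ whose weight increases when $i$ is added. Such a weight is either $\sigma_x$ with $x\in U_i$, or $w(t_i,t)/50$ with $v_t=x$ and $t\in J_j^+$. Indeed, at all other times the value $w(t_i,t)$ is dominated by that of a target in $B$. For $t\ge t_j$ we have $w(t_j,t_i)w(t_i,t)\le w(t_j,t)$. Moreover, $\sigma_x\le\kappa_{xz_i}$ for $x\in A\cap U_i$, and $w(t_j,t_i)\le50\rho_{z_i}$. The term is therefore at most
\[
\frac1{200}\Bigl(\frac{M_j^+}{50}+50\sum_{x\in A\cap U_i}\kappa_{xz_i}\rho_{z_i}\Bigr)\le\frac{M_j^+}{200}+\frac{\mathsf I_i}4 .
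\]
The terms with $i=j-1$ are handled in the same way. Each $i\notin B$ occurs at most twice, so
\begin{equation}\label{eq:B}
\mathsf B\le\frac{\mathsf M}{200}+\frac12\sum_{i\notin B}\mathsf I_i .
\end{equation}

\emph{The walk.} Let $j\in B$ satisfy $M_j^+>0$, and let $t$ be the first time in $J_j^+$ with $v_t\in A$. Summing a geometric series gives $M_j^+\le\frac98w(t_j,t)$. If $z_j\in A$, then $M_j^+/25\le1/20$. If $z_j\notin A$, then $t>t_j$ and $v_{t-1}\notin A$, and
\[
\frac{M_j^+}{25}\le\frac1{200}\,\kappa_{v_tv_{t-1}}w(t_j,t-1)\le\frac14\,\kappa_{v_tv_{t-1}}\rho_{v_{t-1}}.
\]
The right-hand side is a quarter of a term of $\mathsf I$. The sets $J_j^+$ are disjoint and the walk repeats no directed edge, so different $j$ use different terms. The same argument applies to $M_j^-$. Hence
\begin{equation}\label{eq:M}
\frac{\mathsf M}{25}\le\frac{\mathsf I}2+\frac1{10}\sum_{j\in B}\1\{z_j\in A\}.
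\end{equation}

\emph{The reservoirs.} Let $j\in B$. Removing $j$ from $B$ increases no weight. On $U_j$, the weights before the removal are at least $\sigma$. Afterwards they vanish, except at no more than two vertices, where they are at most $1/50$. Thus
\[
\frac{H(A,B\setminus\{j\})}{H(A,B)}\ge\max\Bigl\{1,\ \frac12\prod_{x\in A\cap U_j}\frac1{1-\sigma_x}\Bigr\}.
\]
Applying~\eqref{eq:res} to $A\cap U_j$ and summing over $j\in B$ yields
\begin{equation}\label{eq:U}
\sum_{j\in B}\Bigl(\sum_{x\in A\cap U_j}\frac{\delta_x\sigma_x}{1-\sigma_x}+\frac{\1\{z_j\in A\}}{10}\Bigr)\le\frac12\sum_{j\in B}\mathsf I_j+\mathsf D .
\end{equation}

Since $1/49+1/200\le1/25$, the inequalities \eqref{eq:R}--\eqref{eq:U} give
\[
\mathsf R+\mathsf B\le\frac12\sum_{i\in[m]}\mathsf I_i+\frac{\mathsf I}2+\mathsf D\le\mathsf I+\mathsf D,
\]
which is~\eqref{eq:four}.
\end{proof}

\begin{proposition}\label{prop:transfer}
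In the situation above, $\gamma\le\gamma'$.
\end{proposition}

\begin{proof}
Let $(\xi_t)$ and $(\eta_t)$ be independent contact processes on the network and on the target chain, started from $V$ and $[m]$. By Lemma~\ref{lem:boundary}, the function $s\mapsto\EE H(\xi_s,\eta_{t-s})$ has non-positive derivative on $(0,t)$. We have $H(\emptyset,B)=1$ for all $B$, and $H(V,B)\le49/50$ for $B\ne\emptyset$. Consequently,
\[
\PP(\xi_t\ne\emptyset)\ge1-\EE H(\xi_t,[m])\ge1-\EE H(V,\eta_t)\ge\tfrac1{50}\,\PP(\eta_t\ne\emptyset).
\]
Take logarithms, divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{Three reservoirs}

\begin{lemma}\label{lem:res}
With suitable weights, the following sets are reservoirs with centre $z$.
\begin{enumerate}[label=(\alph*)]
\item A single vertex $\{z\}$, with rate $5\delta_z$.
\item A pair $\{z,y\}$ with $\kappa_{zy}=1$ and $\delta_z,\delta_y\le1/20$, with rate $120\,\delta_z\delta_y$.
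\item A vertex $z$ together with $k$ of its neighbours, with rate $\exp(-\lambda^2k/256)$. Here we assume that these $k+1$ vertices have recovery rate $1$, that the $k$ edges have rate $\lambda$, and that $\lambda^2k\ge256$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:res} is trivial for $A=\emptyset$.

(a) Take $\sigma_z=1-\delta_z/4$. For $A=\{z\}$, the left-hand side of~\eqref{eq:res} is at most $4.1$, and the right-hand side equals $5\delta_z(2/\delta_z-1)\ge5$.

(b) Take $\sigma_x=1-10\delta_x\in[1/2,1)$ for both vertices. If $|A|=1$, the left-hand side is at most $1/5$ and the right-hand side is at least $1/4$. If $|A|=2$, the left-hand side is at most $3/10$ and the right-hand side equals $3/5-120\delta_z\delta_y\ge3/10$.

(c) Take $\sigma_z=1/2$, and $\sigma_x=\lambda/8$ on the $k$ neighbours. Let $\ell$ of these neighbours belong to $A$. They contribute at most $\lambda\ell/7$ to the left-hand side. If $z\notin A$, the right-hand side is at least $\lambda\ell/4$, which suffices.

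If $z\in A$ and $\ell\le\lambda k/8$, the left-hand side is at most $1.1+\lambda^2k/56$. The right-hand side is at least $\lambda^2(k-\ell)/16\ge7\lambda^2k/128$, which is larger because $\lambda^2k\ge256$.

Finally, let $z\in A$ and $\ell>\lambda k/8$. Then $u:=\lambda\ell/8>\lambda^2k/64\ge4$, and the left-hand side is at most $1.1+8u/7\le2u$. The right-hand side is at least
\[
\e^{-\lambda^2k/256}(\e^u-1)\ge\e^{-u/4}\,u\,\e^{u/2}\ge2u,
\]
where we used $\e^u-1=2\e^{u/2}\sinh(u/2)\ge u\e^{u/2}$.
\end{proof}

\subsection{Slowing down a chain}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
For a chain with $m$ sites and all rates at most $1$, write
\[
\alpha:=\sum_j\log\frac1{\delta_j},\qquad\beta:=\sum_j\log\frac1{\kappa_j},\qquad P:=\frac\alpha2-2\beta-264\,m .
\]
We prove $\log(1/\gamma)\ge P$ by induction on $\lfloor\alpha\rfloor$. Call a site \emph{slow} if $\delta_j\le\e^{-132}$, and let $r$ be the number of slow sites. If $r=0$, then $P\le66m-264m<0\le\log(1/\gamma)$. This covers the base case.

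Let $r\ge1$. We construct three chains in succession, and mark their parameters with the indices $1$, $2$ and $3$.

\emph{Step 1: removing the fast sites.} Apply Proposition~\ref{prop:transfer} to the walk $1,2,\dots,m$, with the slow sites as single-vertex reservoirs. The target chain has $r$ sites, all its rates are at most $1$, and $\gamma\le\gamma_1$. By Lemma~\ref{lem:res}(a) and~\eqref{eq:kappa},
\[
\alpha_1\ge\alpha-132(m-r)-r\log5,\qquad\beta_1\le\beta+m\log9+r\log200 .
\]
Therefore
\begin{equation}\label{eq:P1}
P_1-P\ge(m-r)(198-2\log9)-r\bigl(\tfrac12\log5+2\log1800\bigr)\ge-16r .
\end{equation}

\emph{Step 2: changing the time scale.} Let $q$ be the number of edges whose rate is at least $\e^{-66}$. Lower their rates to $\e^{-66}$, and then multiply all rates of the chain by $\e^{66}$. In the resulting chain these $q$ edges have rate $1$ and the other edges have smaller rates. All recovery rates are at most $5\e^{-66}<1/20$. Moreover, $\gamma_1\le\e^{-66}\gamma_2$, and
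\[
\alpha_2=\alpha_1-66r,\qquad\beta_2\le\beta_1-66(r-1-q).
\]
Since $r\ge1$,
\begin{equation}\label{eq:P2}
66+P_2-P_1\ge99r-66-132q\ge33r-132q .
\end{equation}

\emph{Step 3: merging along the fast edges.} Among the $q$ edges of rate $1$, choose $k\ge q/2$ that are pairwise vertex-disjoint. Apply Proposition~\ref{prop:transfer} to the walk along the whole chain. As reservoirs we take these $k$ pairs and the remaining $r-2k$ single sites. The target chain has $r-k$ sites, all its rates are at most $1$, and $\gamma_2\le\gamma_3$. By Lemma~\ref{lem:res}(a) and~(b),
\[
\alpha_3\ge\alpha_2-\tfrac r2\log120,\qquad\beta_3\le\beta_2+r\log1800 .
\]
Therefore
\begin{equation}\label{eq:P3}
P_3-P_2\ge-r\bigl(\tfrac14\log120+2\log1800\bigr)+264k\ge-17r+132q .
\end{equation}

Adding~\eqref{eq:P1}, \eqref{eq:P2} and~\eqref{eq:P3} gives $66+P_3\ge P$. Steps 1 and 3 do not increase $\alpha$, so $\alpha_3\le\alpha-66$ and the induction hypothesis applies to the third chain. We conclude that
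\[
\log(1/\gamma)\ge66+\log(1/\gamma_3)\ge66+P_3\ge P.\qedhere
\]
\end{proof}

\subsection{From chains to graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:decay} and $\gamma\le1$, it suffices to prove that every non-empty connected set $S$ satisfies
\begin{equation}\label{eq:goal}
\log(1/\gamma)\ge\frac{\lambda^2}{512}|\partial S|-K_\lambda|S| .
\end{equation}
Assign each vertex of $\partial S$ to one of its neighbours in $S$. Let $k_x$ be the number of vertices assigned to $x\in S$, and call $x$ a \emph{hub} if $\lambda^2k_x\ge256$. If there is no hub, the right-hand side of~\eqref{eq:goal} is negative and we are done.

Otherwise, take the depth-first tour of a spanning tree of $S$. It has fewer than $2|S|$ steps and uses each tree edge once in each direction. Order the hubs by the times of their first visits. By Lemma~\ref{lem:res}(c), each hub forms a reservoir with the vertices assigned to it. These reservoirs are disjoint, and each meets the tour only in its centre.

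The target chain has at most $|S|$ sites, and its rates are at most $1$. They satisfy
\[
\sum_j\log\frac1{\delta_j'}\ge\frac{\lambda^2}{256}|\partial S|-|S|,\qquad
\sum_j\log\frac1{\kappa_j'}\le2|S|\log\frac9\lambda+|S|\log200 .
\]
Propositions~\ref{prop:transfer} and~\ref{prop:chain} now give
\[
\log\frac1\gamma\ge\frac{\lambda^2}{512}|\partial S|-|S|\Bigl(\frac12+4\log\frac9\lambda+2\log200+264\Bigr).
\]
The last bracket is smaller than $K_\lambda$, which proves~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
From the graphical representation we construct a process $(T_t)$ of subtrees of $G$ containing $o$, started from $\{o\}$, by the following rules.
\begin{itemize}
\item At an arrow from a vertex $x$ of the tree to a vertex $y$ outside it, add $y$ and the edge $\{x,y\}$.
\item At a recovery mark of a leaf other than $o$, remove this leaf.
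\item At a recovery mark of $o$, pass to $\emptyset$ if the tree is $\{o\}$.
\end{itemize}
All other marks and arrows are ignored. An arrow leaving a vertex of the tree leaves its endpoint in the tree, and a vertex is removed only at one of its own recovery marks. Hence $T_t$ contains all vertices infected at time $t$ in the contact process started from $\{o\}$. In particular, $\tau^o$ is at most the time $\theta$ at which $(T_t)$ reaches $\emptyset$.

Add a transition from $\emptyset$ to $\{o\}$ with rate $1$. The resulting finite Markov chain is irreducible. It is reversible for the measure given by $\pi(\emptyset)=1$ and $\pi(T)=\lambda^{e(T)}$, since a given leaf is added at rate $\lambda$ and removed at rate $1$. The long-run fraction of time spent in $\emptyset$ is thus $1/(1+Z_o(\lambda))$. By the renewal-reward theorem it also equals $1/(1+\EE\theta)$. Therefore $\EE\theta=Z_o(\lambda)$.
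\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
A connected set $S$ spans at most $D(|S|-1)$ edges. Its number of spanning trees is therefore at most
\[
\binom{D(|S|-1)}{|S|-1}\le(\e D)^{|S|-1},
\]
where we may replace $D(|S|-1)$ by its integer part. Put $q:=\e^2D\lambda<1/2$, so that $-\log(1-q)\le2q\le15D\lambda$. In site percolation with parameter $q$, conditioned on $o$ being open, the cluster of $o$ equals a given connected set $S\ni o$ with probability $q^{|S|-1}(1-q)^{|\partial S|}$. These probabilities sum to $1$. Hence, with $S$ ranging over connected sets containing $o$,
\[
Z_o(\lambda)\le\sum_S(q/\e)^{|S|-1}\le\max_S\e^{1-|S|}(1-q)^{-|\partial S|}\le\e^{1+\Gamma_G(15D\lambda)}.
\]
By additivity, $\tau=\max_o\tau^o\le\sum_o\tau^o$, and Proposition~\ref{prop:trees} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:perc}}\label{sec:perc}

We combine the exploration of $C_o$ with the greedy construction of trees with many leaves, as in Kleitman and West~\cite{KW91}.

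\begin{proof}[Proof of Proposition~\ref{prop:perc}]
We grow a connected set $S$, starting from $\{o\}$, and write $U:=S\cup\partial S$ throughout. Repeat the following steps for as long as one of them is possible.
\begin{enumerate}[label=(\roman*)]
\item If some $y\in U$ has at least $M$ neighbours outside $U$, add $y$ to $S$.
\item Otherwise, choose an untested edge from some $y\in U$ to a vertex outside $U$, and reveal its state. If it is open, add $y$ to $S$.
\end{enumerate}
In both cases $y\in\partial S$, so $S$ stays connected. When the procedure stops, every edge leaving $U$ is closed. Hence the final set $U$ contains $C_o$. Let $u$ be its size.

Each step of type~(i) adds at least $M$ vertices to $U$, so there are at most $u/M$ such steps. When a vertex first serves as $y$ in a step of type~(ii), it has fewer than $M$ neighbours outside $U$. Thus at most $Mu$ edges are tested in total.

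The outcomes of the tests form an initial segment of a sequence of independent Bernoulli variables with parameter $p$. If $|S|>1+2u/M$ at the end, then more than $u/M$ of the first $Mu$ terms of this sequence equal $1$. For a fixed integer $u$, the Chernoff bound shows that this has probability at most $(\e M^2p)^{u/M}\le\e^{-u/M}$. Summing over $u\ge k$ gives
\[
\PP_p\bigl(|U|\ge k,\ |S|>1+2|U|/M\bigr)\le2M\e^{-k/M}.
\]
By hypothesis, some outcome therefore has $|U|\ge k$ and $|S|\le1+2|U|/M$. Since $a\le1$ and $M\ge8/a$, this outcome satisfies
\[
a|\partial S|-|S|\ge a|U|-2|S|\ge(a-4/M)|U|-2\ge ak/2-2.\qedhere
\]
\end{proof}

\end{document}
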